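\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CL}{\mathbb{CP}^{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Lefschetz fibrations without sections in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every genus $g\geq 2$ there is a fiber-sum indecomposable Lefschetz fibration over the $2$--sphere with no section. We give two independent reasons why sections can fail to exist. The fiber class need not be primitive: its possible divisibilities are exactly the divisors of $g-1$, and all of them occur on simply-connected $4$--manifolds. The geometry of the curve graph can also exclude sections, in every genus $g\ge2$, even when the complement of a regular fiber is simply-connected.
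\end{abstract}

\maketitle

\section{Introduction}

Every Lefschetz fibration over $S^2$ is a fiber sum of indecomposable ones, so one would like to know what the indecomposable fibrations look like. Stipsicz \cite{St1} proved that a section of square $-1$ forces indecomposability, and conjectured the converse. After sporadic counter-examples in genus $2$ and $3$, Baykur, Hayano and Monden \cite[Theorem 1.2]{BHM} disproved the conjecture in each genus $g\geq2$. Their argument excludes only sections of square $-1$.

Whether a Lefschetz fibration can have no section whatsoever remained open much longer. Baykur and Hamada \cite{BH} recently found the first examples, in genus $7$ and $9$. Their obstruction is the class of a meridian in $\pi_1(X\setminus F)$, where $X$ is the total space and $F$ is a regular fiber. They detect it in nilpotent quotients, and their examples have primitive fiber class.

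Our main result removes the word ``exceptional'' from the theorem of \cite{BHM}, and extends the non-existence result of \cite{BH} to all genera. Throughout, sections are only required to be continuous.

\begin{theorem}\label{main}
In every genus $g\geq 2$, some fiber-sum indecomposable Lefschetz fibration has no section at all. If $g=2$ or $g$ is odd, its total space can also be chosen simply-connected.
\end{theorem}

\noindent The range is optimal, since every genus--$1$ Lefschetz fibration has a section \cite{GS}. For even $g\geq4$ we obtain both indecomposable examples and simply-connected examples, but we do not obtain the two properties at once.

Our first source of examples is homological. Write $\dv(F)$ for the divisibility of $[F]$ in $H_2(X;\Z)$ modulo torsion. A section forces $\dv(F)=1$. Primitivity of the fiber class was asserted in \cite[Theorem 1.4]{St2}, and a gap in the proof was found in \cite[Appendix]{Ba}. In Section~\ref{sec:div} we show that the assertion fails, even for simply-connected $X$, and determine the extent of the failure.

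\begin{theorem}\label{divisible}
Let $g\geq2$ and $d\geq1$. A genus--$g$ Lefschetz fibration with $\dv(F)=d$ exists if and only if $d$ divides $g-1$. In that case there are such fibrations on infinitely many simply-connected $4$--manifolds.
\end{theorem}

In odd genus there are examples on familiar manifolds, beginning with a genus--$3$ fibration on $\CP\#12\,\CPb$. They also show that a holomorphic Lefschetz fibration need not have a section, a question raised in \cite{On}.

\begin{theorem}\label{elliptic}
For each $n\geq1$, the blown-up elliptic surface $E(n)\#(n+2)\CPb$ carries a hyperelliptic Lefschetz fibration of genus $2n+1$ whose fiber class is divisible by $2$. For $n\geq2$ the fibration is holomorphic.
\end{theorem}

Theorem~\ref{divisible} gives no obstruction in genus $2$. Our second source of examples is a splitting theorem for fibrations glued by a high power of a pseudo-Anosov map, proved in Section~\ref{sec:necks}. We use it in Section~\ref{sec:examples} to settle genus $2$, and to show that the vanishing of the obstruction of \cite{BH} does not guarantee a section in any genus.

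\begin{theorem}\label{nohomotopy}
For each $g\geq2$ there are genus--$g$ Lefschetz fibrations, with arbitrarily many critical points, which have no section although $X\setminus F$ is simply-connected. For $g=2$, one of them is indecomposable, has $16$ critical points, and has total space homeomorphic to $\CP\#9\,\CPb$.
\end{theorem}

Several ingredients have precedents. The meridian obstruction and its relation to $\dv(F)$ are as in \cite{BH}. Related parity phenomena appear in Sato's work on mapping class groups of double covers \cite{Sa}, and in the Enriques surface fibrations of even index of Ottem and Suzuki \cite{OS}. The words $W_0,W_\infty$ in Section~\ref{sec:examples} are versions of those of Matsumoto, Cadavid and Korkmaz \cite{Ma,Ko}. Lemma~\ref{tree} adapts the method of minimal carrier graphs, used by White, Barnard, and Biringer and Souto \cite{Wh,Bar,BS}.

\section{Preliminaries}

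Let $\Sigma$ be a closed oriented surface of genus $g\geq2$ with a base point $*$. Put $\pi=\pi_1(\Sigma,*)$, and let $\Gamma$ and $\Gamma_*$ be the mapping class groups of $\Sigma$ and $(\Sigma,*)$. Point pushing identifies $\pi$ with the kernel of $\Gamma_*\to\Gamma$. General references are \cite{FM,GS}.

\subsection{Positive relations and sections}

Our Lefschetz fibrations have base $S^2$, are relatively minimal, have at least one critical point, and have distinct critical values. A \emph{positive word} $W=t_{c_1}\cdots t_{c_n}$ is a word in right-handed Dehn twists about essential curves, which we call the curves of $W$. It is a \emph{positive relation} if its product in $\Gamma$ is trivial. Up to Hurwitz moves and conjugation, nonempty positive relations correspond to Lefschetz fibrations, and concatenation corresponds to fiber sum.

A \emph{lift} of $t_c$ is an element $t_{c'}^{k}t_{c''}^{1-k}\in\Gamma_*$, where $k\in\Z$ and $c',c''$ bound an annulus that contains $*$ and has core isotopic to $c$. A positive relation is \emph{liftable} if its letters have lifts with trivial product. The following is standard; compare \cite{HP}.

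\begin{lemma}\label{lift}
If a Lefschetz fibration has a section, its positive relation is liftable.
\end{lemma}

\begin{proof}
The section lifts the monodromy representation to $\Gamma_*$. If it misses a node, the corresponding local monodromy is a Dehn twist. If it passes through the node, the local monodromy is supported in an annulus containing $*$. It is then $t_{c'}^kt_{c''}^l$, and $k+l=1$ because it maps to $t_c$.
\end{proof}

\subsection{Divisibility of the fiber}

Fix $d\geq2$ and an epimorphism $\chi\colon\pi\to\Z/d$. A curve $c$ is \emph{null} if $\chi(c)=0$. Let $\Gamma_*^\chi\subset\Gamma_*$ be the stabilizer of $\chi$, and set
\[
\widehat\Gamma=\Gamma_*^\chi/\ker\chi .
\]
The image of $\pi$ in $\widehat\Gamma$ is a central subgroup $\langle\tau\rangle\cong\Z/d$. Isotoping $c$ across $*$ changes its twist by a push along a conjugate of $c^{\pm1}$. So for a null curve $c$, all lifts of $t_c$ have the same image $\hat t_c\in\widehat\Gamma$.

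A positive word $W$ with null curves thus defines an element $\widehat W\in\widehat\Gamma$. It lies in $\langle\tau\rangle$ if $W$ is a relation, and is trivial if $W$ is liftable.

\begin{lemma}\label{meridian}
Let $X$ be the total space of $W=t_{c_1}\cdots t_{c_n}$, and let $\mu$ be a meridian of $F$.
\begin{enumerate}
\item $\pi_1(X\setminus F)=\pi/\langle\!\langle c_1,\dots,c_n\rangle\!\rangle$, and $\pi_1(X)$ is its quotient by $\mu$.
\item $\dv(F)$ is the order of $\mu$ in $H_1(X\setminus F)$, and it divides $g-1$.
\item If all $c_i$ are null, then $\widehat W=\tau^{\pm\chi(\mu)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) comes from the usual handle decomposition. The first half of (2) follows from the exact sequence $H_2(X)\xrightarrow{\cdot F}\Z\to H_1(X\setminus F)$, in which $1\mapsto\mu$. For the second half, write $F=\dv(F)\,D$ modulo torsion. Since $D^2=0$, the number $K_X\cdot D$ is even, while $K_X\cdot F=2g-2$.

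For (3), lift the letters to Dehn twists in $\Gamma_*$, with product $\gamma\in\pi$. These lifts define a section over the complement of a small disk about the image of $F$. Its boundary is null-homotopic in $X\setminus F$ and represents $\mu\gamma^{\pm1}$.
\end{proof}

\begin{lemma}\label{positive}
Let $\V$ be a set of curves, each of which occurs in a positive relation with null curves. If $\tau$ lies in the group generated by the $\hat t_c$ with $c\in\V$, then $\widehat W=\tau$ for some positive relation $W$ with null curves. In particular, $d$ divides $g-1$.
\end{lemma}

\begin{proof}
If $t_cU$ is a positive relation with null curves, then $(\hat t_c\widehat U)^d=1$. So $\hat t_c^{-1}$ is represented by a positive word with null curves, and hence so is $\tau$. The last claim follows from Lemma~\ref{meridian}.
\end{proof}

\subsection{Curve graphs}\label{sec:curves}

Let $\C$ and $\C_*$ be the curve graphs of $\Sigma$ and $\Sigma\setminus\{*\}$. Forgetting $*$ gives an equivariant $1$--Lipschitz map $p\colon\C_*\to\C$. Both graphs are connected and hyperbolic \cite{MM}. The actions of $\Gamma$ and $\Gamma_*$ on them are \emph{acylindrical} \cite{Bo}: for each $\varepsilon$ there are $R_0$ and $N$ such that, given two points at distance at least $R_0$, at most $N$ elements move both by at most $\varepsilon$.

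Fix a hyperelliptic involution $\iota$, with centralizer $C(\iota)\subset\Gamma$. We will work with one of the pairs
\[
(A,K)=(\Gamma,1)\ \text{ with } g\geq3,\qquad (A,K)=(C(\iota),\langle\iota\rangle)\ \text{ with } g\geq2 .
\]
In both cases $K$ is central, and is the maximal finite normal subgroup of $A$.

A group acting acylindrically and non-elementarily on a hyperbolic space contains a loxodromic element $h$ whose maximal virtually cyclic subgroup is the product of $\langle h\rangle$ and the maximal finite normal subgroup \cite[Section 6.2]{DGO}. So we may fix a pseudo-Anosov $h\in A$, with fixed points $h^\pm\in\partial\C$, such that
\begin{equation}\label{stab}
\operatorname{Stab}_A(h^+)=\operatorname{Stab}_A(h^-)=\langle h\rangle\times K .
\end{equation}

\section{Fibrations with divisible fiber class}\label{sec:div}

\subsection{All divisors of $g-1$ via handle pushing}

Let $g\geq3$, and let $d\geq2$ divide $g-1$. Call a null curve \emph{good} if it meets some other null curve exactly once. Let $M$ be the normal subgroup of $\widehat\Gamma$ generated by the $\hat t_c$ with $c$ good. We need two lemmas.

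\begin{lemma}\label{good}
Every good curve occurs in a positive relation with null curves.
\end{lemma}

\begin{proof}
A good curve lies in a one-holed torus on which $\chi$ vanishes. The mapping class group of the complement is transitive on epimorphisms to $\Z/d$. Hence $\Gamma$ is transitive on pairs consisting of an epimorphism and a good curve for it, and it suffices to find one example.

Let $\mathcal L$ be a line bundle of degree $g-1$ on an elliptic curve $E$. Take the double cover of $E\times\CL$ branched along a general curve in $|\mathcal L^{2}\boxtimes\OO(2)|$. This curve is connected, so it has branch points over $\CL$, and the cover is a genus--$g$ Lefschetz fibration over $\CL$.

Each vanishing cycle lies over an arc in $E$ joining two of the $2g-2\geq4$ branch points of $\Sigma\to E$. An adjacent arc to a third branch point gives a curve meeting the vanishing cycle once. Both curves are null-homotopic in $E$. So all vanishing cycles are good for any epimorphism that factors through the surjection $\pi\to\pi_1(E)$.
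\end{proof}

\begin{lemma}\label{handles}
The element $\tau$ lies in $M$.
\end{lemma}

\begin{proof}
Let $Y\subset\Sigma\setminus\{*\}$ be a one-holed torus on which $\chi$ vanishes. Collapsing $Y$ to a point gives a surface $\Sigma'$ of genus $g-1\geq2$, to which $\chi$ descends. Pushing $Y$ along a loop in $\Sigma'\setminus\{*\}$ gives an element of $\Gamma_*^\chi$, well defined up to powers of $t_{\partial Y}$. By the $2$--chain relation, $\hat t_{\partial Y}\in M$. We therefore get a homomorphism
\[
\Psi_Y\colon\pi_1(\Sigma'\setminus\{*\})\to\widehat\Gamma/M .
\]
A simple loop $\beta$ is sent to the class of $t_{\beta'}t_{\beta''}^{-1}$, where $\beta'$ and $\beta''$ run parallel to $\beta$ on the two sides of $Y$. If $\beta$ is good, so are $\beta'$ and $\beta''$, and then $\Psi_Y(\beta)=1$.

Choose standard generators $a,b,a_2,b_2,\dots,a_{g-1},b_{g-1}$ such that $\chi(b)=1$ and $\chi$ vanishes on the others. The $a_j$ and $b_j$ are good. Let $a'$ be a band sum of $a$ and $a_2$ that meets each of $b$ and $b_2$ once. Then $a'$ and $t_b^d(a')$ are good. Modulo the $a_j$ and $b_j$, they are conjugate to $a$ and $ab^{\pm d}$. Thus $\ker\chi$ is normally generated by good curves, and
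\[
\Psi_Y(\gamma)=u_Y^{\chi(\gamma)}\quad\text{for some $u_Y$ with } u_Y^d=1 .
\]

Now view $\Sigma$ as a torus with $g-1$ handles $Y_1,\dots,Y_{g-1}$, with $\chi$ pulled back from the torus. Draw parallel curves $e_1,\dots,e_g$ on the torus, in cyclic order and with $\chi(e_i)=1$. Arrange that $Y_i$ lies between $e_i$ and $e_{i+1}$, and that $*$ lies between $e_g$ and $e_1$.

All the $Y_i$ lie in a subsurface of genus $g-1$ with connected boundary, which misses $*$ and on which $\chi$ vanishes. The mapping class group of this subsurface is generated by twists about good curves, and it can carry any $Y_i$ to $Y_1$. Conjugating shows that all the $u_{Y_i}$ are equal to a single element $u$. Finally, in $\Gamma_*$ we have
\[
(t_{e_1}t_{e_2}^{-1})(t_{e_2}t_{e_3}^{-1})\cdots(t_{e_{g-1}}t_{e_g}^{-1})=t_{e_1}t_{e_g}^{-1}.
\]
The factors on the left push the handles in the same direction along the $e_i$. The right side pushes $*$ along a loop parallel to $e_1$. So $\tau^{\pm1}=u^{g-1}=1$ in $\widehat\Gamma/M$.
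\end{proof}

\begin{proof}[Proof of Theorem~\ref{divisible}]
Necessity is Lemma~\ref{meridian}(2). For $d=1$, use powers of the chain relation $(t_{c_1}\cdots t_{c_{2g+1}})^{2g+2}=1$.

For $d\geq2$, Lemmas~\ref{positive}, \ref{good} and \ref{handles} give a positive relation $W$ with null curves and $\widehat W=\tau$. As in the last proof, $\ker\chi\subset\pi$ is normally generated by finitely many good curves. For each of them, append to $W$ the $d$th power of a relation given by Lemma~\ref{good}. This does not change $\widehat W$.

By Lemma~\ref{meridian}, the group $\pi_1(X\setminus F)$ is now $\Z/d$, and the meridian generates it. Hence $\pi_1(X)=1$ and $\dv(F)=d$. Appending further $d$th powers makes the Euler characteristic arbitrarily large.
\end{proof}

\subsection{Hyperelliptic examples on elliptic surfaces}

\begin{proof}[Proof of Theorem~\ref{elliptic}]
Put $g=2n+1$ and $r=n+2$. Use coordinates $(x,t)$ on $\CL\times\CL$, and let $B_1$ be the curve $q=t-x^2=0$, of bidegree $(2,1)$. Choose points $p_i=(x_i,x_i^2)$, for $1\le i\le r$, with the $x_i^2$ distinct, finite and nonzero.

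\smallskip
\emph{The branch curve.} For $a\geq1$ and $b\geq0$, every section of $\OO(a,b)|_{B_1}$ extends to $\CL\times\CL$, since $H^1(\OO(a-2,b-1))=0$. The bundle $\OO(2g,3)$ has degree $4r$ on $B_1$, so it has a section $s_0$ restricting to $\prod(x-x_i)^4$.

Expand sections in the local coordinates $(x,q)$. As $\OO(2g-2,2)$ has degree $2g+2\geq2r$ on $B_1$, it has a section $s_1$ for which the coefficient of $q$ in $s_0+qs_1$ vanishes to second order at each $x_i$. Let
\[
B_2=\{s_0+qs_1+q^2s_2=0\},\qquad s_2\in H^0(\OO(2g-4,1))\ \text{general}.
\]
Then $B_2$ meets $B_1$ only at the $p_i$, and it is smooth elsewhere by Bertini's theorem. The leading part of its equation at $p_i$ is
\[
\alpha(x-x_i)^4+\beta(x-x_i)^2q+\gamma q^2,
\]
with $\alpha\neq0$ and $\gamma$ general.

So $B=B_1+B_2$ has bidegree $(2g+2,4)$, and its only singularities are the $p_i$. At each $p_i$ it has three smooth branches, with pairwise contact of order two, transverse to both rulings. No line $\{t=\mathrm{const}\}$ is a component of $B$, since it would have to be one of these branches.

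\smallskip
\emph{The fibration.} Blow up $p_i$, and then the triple point infinitely near to it. This gives a $(-2)$--curve $E_i$ and a $(-1)$--curve $E_i'$. Let $\widetilde X$ be the double cover branched along the proper transform of $B$ together with the $E_i$. Contract the $(-1)$--curves lying over the $E_i$ to get a surface $X$.

The coordinate $t$ defines a genus--$g$ fibration on $X$. Over $t=x_i^2$ it has a node, which joins an elliptic curve to the rest of the fiber. All other critical points come from tangencies of $B$ with the lines $\{t=\mathrm{const}\}$.

We need these tangencies to be simple and on distinct lines, different from the lines $t=x_i^2$. For $B_1$ they occur at $t=0,\infty$. Suppose $g\geq5$. On any line, the term $q^2s_2$ realizes arbitrary jets of total length at most $4$ at points off $B_1$. A non-simple tangency of $B_2$, two tangencies on one line, and a tangency on a prescribed line impose $3$, $4$ and $2$ conditions, and vary with $2$, $3$ and $1$ parameters, respectively. So none of them occurs for general $s_2$. For $g=3$, we remove them by a small isotopy of $B_2$ near the tangencies. This changes neither the smooth manifold $X$ nor the fiber class.

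The result is a Lefschetz fibration. Its vanishing cycles lie over arcs joining two branch points or over circles enclosing three, so they are $\iota$--invariant.

\smallskip
\emph{The total space.} A smooth branch curve of this bidegree would give $\chi_h=g+1$ and $K^2=0$. Each of our triple points lowers both numbers by one \cite[V.22]{BHPV}. Hence $\chi_h(X)=n$ and $K_X^2=-r$. The coordinate $x$ defines an elliptic fibration on $X$, with a section lying over $B_1$. It follows that $X\cong E(n)\#r\,\CPb$.

\smallskip
\emph{The fiber class.} The total transform of $B_1$ is the sum of its proper transform and $\sum(E_i+2E_i')$. Its components of odd multiplicity all lie in the branch locus, so its pullback to $\widetilde X$ is twice a divisor. Since $B_1\sim2\{x=\mathrm{const}\}+\{t=\mathrm{const}\}$, the fiber class is divisible by $2$ on $\widetilde X$. Pushing forward, the same holds on $X$.
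\end{proof}

\section{Splitting sections along long necks}\label{sec:necks}

Fix $(A,K)$ and $h$ as in Section~\ref{sec:curves}.

\begin{definition}
Let $\V$ be a set of curves, and let $H$ be the group generated by their twists. We call $\V$ \emph{thin} if:
\begin{enumerate}
\item[(T1)] $H$ preserves $\V$, and $K\subset H\subset A$;
\item[(T2)] some involution $\sigma\in A\setminus K$ fixes every curve in $\V$, and so commutes with $H$;
\item[(T3)] no product of lifts of twists about curves in $\V$ is an element of finite order lying over $K\setminus\{1\}$.
\end{enumerate}
\end{definition}

Let $\V_1$ and $\V_2$ be thin, with groups $H_1$ and $H_2$. For $\varphi=h^m$, put
\[
\V_2'=\varphi\V_2,\qquad H_2'=\varphi H_2\varphi^{-1},\qquad H=\langle H_1,H_2'\rangle,\qquad \V=H\V_1\cup H\V_2' .
\]

\begin{theorem}[Splitting]\label{split}
Given $n$, the following hold for all large $m$.
\begin{enumerate}
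\item $H=H_1*_KH_2'$. The sets $H\V_1$ and $H\V_2'$ are disjoint. If $x\in H$ and $x\V_1$ meets $\V_1$, then $x\in H_1$.
\item Every liftable positive relation of length at most $n$ with curves in $\V$ is Hurwitz equivalent to a concatenation of liftable relations, each of which has all its curves in a single $H$--translate of $\V_1$ or of $\V_2'$.
\end{enumerate}
\end{theorem}

The proof has two ingredients: a lemma on trees in a punctured sphere, and a ping-pong argument in $\C$.

\subsection{Minimal trees}

Consider a flat bundle over $S^2\setminus\{z_1,\dots,z_n\}$, where $n\geq2$, with fiber $\C_*$ and structure group $\Gamma_*$. Suppose that near each $z_i$ we are given a vertex $v_i$ fixed by the local monodromy.

A \emph{labelled tree} is a finite tree $T\subset S^2$ having the $z_i$ among its leaves, together with a vertex of the fiber over each of its other vertices. The leaf $z_i$ is labelled by $v_i$. Parallel transport along $T$ places all labels in one copy of $\C_*$. We assign to each edge a geodesic between the labels of its ends, and this gives the edge a length, possibly zero.

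Call $T$ \emph{minimal} if it has least total length and, subject to this, fewest vertices. Then every vertex other than the $z_i$ has valence at least $3$, so $T$ has fewer than $2n$ vertices and fewer than $2n$ edges. For an edge $e$, let $\nu_e$ be a simple loop meeting $T$ only in one transverse point of $e$. Let $\theta_e\in\Gamma_*$ be the monodromy around $\nu_e$, based at that point.

\begin{lemma}\label{tree}
There is a constant $\Lambda=\Lambda(g,n)$ with the following property. Suppose that $T$ is minimal, and that $y$ is a vertex on the geodesic of $e$ at distance at least $\Lambda$ from both ends. Then $\theta_e$ has finite order, and $\dist(y,\theta_ey)\leq\Lambda$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that, in any geodesic polygon in $\C_*$ with at most $4n$ sides, each vertex of $\C_*$ on a side is within $\delta$ of one on another side. Write the geodesic of $e$ as $e(s)$, $0\leq s\leq\ell$.

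Trivialize the bundle over the disk $S^2\setminus T$. The boundary of this disk traces out a geodesic polygon, which closes up at $z_i$ because $v_i$ is fixed. The edge $e$ contributes two sides, which we may take to be $e$ and $\theta e$, where $\theta=\theta_e^{\pm1}$.

Let $\delta<s<\ell-\delta$, and take a vertex on another side within $\delta$ of $e(s)$. Subdivide $T$ at the two corresponding points, which does not change its length. Join the two new vertices by an arc in the disk; this new edge has length at most $\delta$. The resulting cycle contains a segment of $e$ that starts at $e(s)$. Deleting that segment leaves a labelled tree, so by minimality the segment has length at most $\delta$. It therefore cannot reach an end of $e$. So the nearby vertex is $\theta e(s')$ with $|s-s'|\leq\delta$. This proves
\begin{equation}\label{move}
\dist(e(s),\theta e(s))\leq2\delta\qquad\text{for }\delta<s<\ell-\delta .
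\end{equation}

Next, apply a power of the Dehn twist about $\nu_e$ to $T$. This changes only the edge $e$, so minimality gives
\begin{equation}\label{twist}
\dist(e(0),\theta^je(\ell))\geq\ell\qquad\text{for all } j\in\Z .
\end{equation}

Let $R_0$ and $N$ be the acylindricity constants for $\varepsilon=2\delta$, and let $1\leq j\leq N$. By \eqref{move}, $\theta^j$ moves the points in question by at most $2\delta N$. Suppose $e(s)$ is more than $2\delta N+2\delta+1$ from both ends. A thin quadrilateral then shows that $\theta^je(s)$ is within $\delta$ of some $e(s')$. Applying \eqref{twist} to $j$ and $-j$ gives
\[
\ell\leq s'+\delta+(\ell-s),\qquad \ell\leq s+\delta+(\ell-s').
\]
So $|s-s'|\leq\delta$, and $\theta^j$ moves $e(s)$ by at most $2\delta$.

If $\ell$ is large enough, the elements $1,\theta,\dots,\theta^N$ therefore all move two points at distance $R_0$ by at most $2\delta$. Two of these elements must coincide, so $\theta$ has finite order.
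\end{proof}

\subsection{The neck}

Choose a vertex $o\in\C$ fixed by $K$. Put $L=\dist(o,\varphi o)$, and let $\lambda(v)=(v\cdot\varphi o)_o$ be the Gromov product. The function $\lambda$ is $1$--Lipschitz and $K$--invariant, and $L\to\infty$ as $m\to\infty$.

\begin{lemma}\label{pingpong}
There is an $R$ such that, for all large $m$:
\begin{enumerate}
\item $\lambda<R$ on $\V_1$; and if $x\in H_1\setminus K$ and $\lambda(v)\geq R$, then $\lambda(xv)<R$.
\item $\lambda>L-R$ on $\V_2'$; and if $x\in H_2'\setminus K$ and $\lambda(v)\leq L-R$, then $\lambda(xv)>L-R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L-\lambda(v)=(\varphi^{-1}v\cdot\varphi^{-1}o)_o$, part (2) is part (1) for $\V_2$ and $h^{-1}$. So we prove (1).

Let $\sigma$ be given by (T2). By \eqref{stab}, $\sigma h^+\neq h^+$. Hence no sequence in $\V_1$ converges to $h^+$, which proves the first assertion.

If the second assertion failed for every $R$, there would be $x_k\in H_1\setminus K$ and vertices $v_k$ with $v_k\to h^+$ and $x_kv_k\to h^+$. Because $\sigma h^+\neq h^+$, a geodesic $[v_k,\sigma v_k]$ passes boundedly close to $o$. The distances from $o$ to its two ends differ by at most $\dist(o,\sigma o)$. So its midpoint is boundedly close to $o$. The same applies to its image under $x_k$, which joins $x_kv_k$ to $\sigma x_kv_k$. Thus $\dist(o,x_ko)$ is bounded.

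It follows that $x_k[o,v_k]$ and $[o,x_kv_k]$ fellow travel. So for each $j\geq0$ and all large $k$, the element $x_k$ moves $h^jo$ by an amount bounded independently of $j$ and $k$. By acylindricity, a subsequence of the $x_k$ is constant, with value $x$.

This $x$ fixes $h^+$, so $x\in h^iK$ for some $i\neq0$. As $\sigma$ commutes with $x$ and with $K$, it commutes with $h^i$. Then $\sigma$ fixes $h^+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
Assume $L>2R+2$, and let $Z=\{v: R\leq\lambda(v)\leq L-R\}$ be the \emph{neck}. Let $w=w_1\cdots w_k$ be a reduced word, with letters alternately in $H_1\setminus K$ and $H_2'\setminus K$. Suppose that $v\in Z$, or that $v\in\V_1$ and $w_k\in H_2'$, or that $v\in\V_2'$ and $w_k\in H_1$. Lemma~\ref{pingpong} and induction give
\begin{equation}\label{reduced}
\lambda(wv)<R\ \text{ if } w_1\in H_1,\qquad \lambda(wv)>L-R\ \text{ if } w_1\in H_2' .
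\end{equation}
Hence $H=H_1*_KH_2'$, and $xZ\cap Z=\emptyset$ for $x\in H\setminus K$. In particular, $\lambda|_Z$ extends to an $H$--invariant function on $HZ$, which we call the \emph{height}.

Given a level $s\in[R+1,L-R-1]$, define a \emph{wall edge} to be an $H$--translate of an edge $\{v,v'\}$ of $\C$ with $\lambda(v)\leq s<\lambda(v')$. We claim:
\begin{itemize}
\item[$(*)$] If a path without wall edges joins $c\in\V_1$ to $xc'$, where $x\in H$ and $c'\in\V_1\cup\V_2'$, then $c'\in\V_1$ and $x\in H_1$. The same holds with $(\V_1,H_1)$ and $(\V_2',H_2')$ exchanged.
\end{itemize}
Suppose not. Translate the path by an element of $H_1$, and absorb a final letter of $x$ into $c'$ if possible. We may then assume that either $x=1$ and $c'\in\V_2'$, or $x$ is a reduced word that begins in $H_2'$ and to which \eqref{reduced} applies with $v=c'$. In both cases $\lambda(c)<R$ and $\lambda(xc')>L-R$, so the path contains a wall edge. This proves $(*)$. Applying it to constant paths completes the proof of (1).

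For (2), take a liftable relation as in the statement. A choice of lifts defines a flat $\C_*$--bundle over the punctured sphere, with monodromy lying over $H$. Each lift of a twist $t_c$ fixes a vertex of $\C_*$ over $c$, and we take these vertices as the $v_i$. Let $T$ be a minimal tree, and let $\Lambda$ be a constant that works in Lemma~\ref{tree} for all lengths up to $n$.

The projections of the labels of $T$ have fewer than $2n$ heights. So if $m$ is large in terms of $n$, we can choose $s$ such that $[s-\Lambda-2,s+\Lambda+2]$ lies in $[R,L-R]$ and contains none of these heights. Call an edge $e$ of $T$ \emph{cut} if the projection of its geodesic contains a wall edge.

The geodesic of a cut edge $e$ has a vertex $y$ such that $p(y)$ lies in some $xZ$, at height within $1$ of $s$. The $\Lambda$--ball about $p(y)$ lies in $xZ$ and contains no projected label. So Lemma~\ref{tree} applies. It shows that $\theta_e$ has finite order, and that its image in $H$ carries a point of $xZ$ into $xZ$. Hence $\theta_e$ lies over $xKx^{-1}=K$.

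Delete the interiors of the cut edges. Let $D_1,\dots,D_k$ be thin disk neighborhoods of the remaining components of $T$, and let $b_i\in\Gamma_*$ be the monodromy around $\partial D_i$. Paths in the $i$th component give a Hurwitz system for $D_i$, whose vanishing cycles are the projections of the labels of the $z_j\in D_i$. By $(*)$, these cycles all lie in a single $H$--translate of $\V_1$ or $\V_2'$. So $b_i$ is conjugate, by an element lying over $A$, to a product of lifts of twists about curves in $\V_1$, or to such a product for $\V_2$.

The disks and the cut edges form a tree. Choose a root, and work inward from the leaves. Let $D_i$ be a disk other than the root, and let $e$ be the cut edge leading from it toward the root. Assume that $\theta_{e'}=1$ for the other cut edges $e'$ at $D_i$. Then $b_i$ is conjugate to $\theta_e^{\pm1}$, so it has finite order and lies over $K$. By (T3) it lies in $\pi$, which is torsion-free. Thus $b_i=\theta_e=1$.

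By induction $\theta_e=1$ for all cut edges, and so $b_i=1$ at the root as well. The Hurwitz systems of the $D_i$ give the required concatenation.
\end{proof}

\section{Fibrations without sections and Stipsicz's conjecture}\label{sec:examples}

\subsection{Transferring an obstruction across a neck}

Let $\V$ be a set of curves preserved by its twists. A map $\eta$ from $\V$ to a group is \emph{compatible} if
\[
\eta(t_a(b))=\eta(a)\eta(b)\eta(a)^{-1}\qquad\text{for all } a,b\in\V .
\]
We extend $\eta$ multiplicatively to positive words, and its value is then invariant under Hurwitz moves. Two examples are $c\mapsto t_c$ and, for null curves, $c\mapsto\hat t_c$.

\begin{lemma}\label{transfer}
In the situation of Theorem~\ref{split}, let $\eta_1$ be a compatible map on $\V_1$ that is trivial on all liftable relations of length at most $k$. Then $\eta_1$ extends to a compatible map $\eta$ on $\V$ with the following properties. It is trivial on $H\V_2'$. It is also trivial on every liftable relation of length at most $n$ that has at most $k$ letters with curves in $H\V_1$.
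\end{lemma}

\begin{proof}
Let $\rho\colon H\to H_1/K$ be the homomorphism that kills $H_2'$ and is the quotient map on $H_1$. Since $K$ commutes with the twists about curves in $\V_1$, the group $H_1/K$ acts on $\V_1$. Set
\[
\eta(xc)=\eta_1(\rho(x)c)\quad\text{for } x\in H,\ c\in\V_1,
\]
and $\eta=1$ on $H\V_2'$. This is well defined by Theorem~\ref{split}(1). It is compatible because $\rho(t_{xc})=t_{\rho(x)c}$ modulo $K$ for $c\in\V_1$, while $\rho$ kills the twists about curves in $H\V_2'$.

Now split the given relation by Theorem~\ref{split}(2). On each piece, $\eta$ is either trivial by definition, or equal to the value of $\eta_1$ on a liftable relation of length at most $k$.
\end{proof}

\subsection{A thin factorization of the hyperelliptic involution}

Let $g$ be even, and let $(A,K)=(C(\iota),\langle\iota\rangle)$. Realize $\Sigma$ as the curve
\[
y^2=\prod_{j=0}^{g}(x^2-u_j),
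\]
with the $u_j$ distinct and nonzero. Put $\iota(x,y)=(x,-y)$ and $\sigma(x,y)=(-x,y)$, and let $Q=\langle\iota,\sigma\rangle$. The quotient $\Sigma/Q$ is a sphere with $g+3$ cone points. The stabilizers over $u_j$, $0$ and $\infty$ are generated by $\iota$, $\sigma$ and $\sigma\iota$, respectively.

Consider an embedded arc from $0$ or $\infty$ to another cone point, with no cone point in its interior. Its preimage is a $Q$--invariant curve. Let $\V_0$ be the set of these curves. The curve is separating if the arc joins $0$ to $\infty$. Otherwise it lies over an arc in the $x$--sphere that joins a pair of branch points $\pm\sqrt{u_j}$.

\begin{lemma}\label{thinword}
The set $\V_0$ is thin. There is a positive word $W$ with curves in $\V_0$ and product $\iota$, which has $2g+2$ nonseparating and $2$ separating letters.
\end{lemma}

\begin{proof}
Let $c\in\V_0$. A disk neighborhood of its arc has an annulus as its preimage. The twist about the boundary of the disk lifts to a representative of $t_c$ supported in this annulus. This representative exchanges the two preimages of each endpoint of the arc.

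Choose arcs with disjoint interiors from $0$ to all $g+2$ other cone points. The associated twists of the sphere push $0$ around those points. So their product, in the appropriate cyclic order, is trivial. The corresponding positive word $W_0$ on $\Sigma$ is therefore equivariantly isotopic to an element of $Q$.

This element exchanges the two preimages of each cone point other than $0$. It fixes the preimages of $0$, since $g+2$ is even. So $W_0$ has product $\sigma$. In the same way, arcs from $\infty$ give a word $W_\infty$ with product $\sigma\iota$. We take $W=W_0W_\infty$.

Conditions (T1) and (T2) are now clear. Note also that every curve in $\V_0$ occurs in a relation of the form $W_0^2$ or $W_\infty^2$.

For (T3), let $E\subset\Gamma_*$ be generated by all lifts of twists about curves in $\V_0$. Let $P\subset\Gamma$ consist of all lifts to $\Sigma$ of diffeomorphisms of the sphere that fix $0$ and $\infty$ and permute the $u_j$. The group $P$ preserves $\V_0$, so its preimage in $\Gamma_*$ normalizes $E$. Moreover, $P$ is transitive on the $2g+2$ fixed points of $\iota$.

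The preimage of $\langle\iota\rangle$ in $\Gamma_*$ is the orbifold fundamental group of $\Sigma/\iota$. Its nontrivial torsion elements generate it, and they form one conjugacy class for each fixed point of $\iota$. If $E$ contained one of them, it would contain them all, and hence would contain $\pi$.

Let $\chi\colon\pi\to\Z/2$ be the mod $2$ intersection number with a nonseparating curve in $\V_0$. Any two of the pairs $\pm\sqrt{u_j}$ are equal or disjoint, so all curves in $\V_0$ are null. If $\pi\subset E$, then $\tau$ lies in the group generated by the $\hat t_c$ with $c\in\V_0$. Lemma~\ref{positive} would then show that $g-1$ is even, a contradiction.
\end{proof}

\begin{proposition}\label{even}
Let $g$ be even, $b\in C(\iota)$, and let $j\geq1$ be odd. For large $m$, the positive relation
\[
U=W\cdot(h^mb)\,W^j\,(h^mb)^{-1}
\]
is not liftable. More precisely, its curves lie in a set $\V$ of $\iota$--invariant curves, preserved by its twists, which carries a compatible map $\eta$ such that $\eta(U)\neq1$, while $\eta$ is trivial on all liftable relations no longer than $U$.
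\end{proposition}

\begin{proof}
Here conjugation acts letter by letter. Take $\V_1=\V_0$, $\V_2=b\V_0$ and $\eta_1(c)=t_c\in H_1$. The map $\eta_1$ is trivial on all relations. Apply Lemma~\ref{transfer}, with $k$ and $n$ both equal to the length of $U$. We get $\eta(U)=\eta_1(W)=\iota\neq1$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{nohomotopy} for $g\geq3$]
We first find a positive relation $U$, a set $\V_1$ and a map $\eta_1$ with the properties listed in Proposition~\ref{even}. For even $g$, that proposition provides them.

For odd $g$, let $U$ be the monodromy of the fibration in Theorem~\ref{elliptic}. Its fiber class is divisible by $2$, so some homomorphism $H_1(X\setminus F)\to\Z/2$ is nonzero on the meridian. By Lemma~\ref{meridian}, it gives an epimorphism $\chi\colon\pi\to\Z/2$ for which the curves of $U$ are null and $\widehat U=\tau$. Let $\V_1$ be the orbit of these curves under the monodromy group, and let $\eta_1(c)=\hat t_c$.

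Now pass to $(A,K)=(\Gamma,1)$, with a corresponding $h$. The set $\V_1$ is thin, with $\iota$ as the involution in (T2), and (T3) is vacuous. The same is true of the set $\V_2$ of all nonseparating $\iota$--invariant curves.

Let $U'$ be any positive power of the chain relation $(t_{c_1}\cdots t_{c_{2g+1}})^{2g+2}$, with curves in $\V_2$. Apply Lemma~\ref{transfer}, with $k$ the length of $U$ and $n$ the length of $UU'$. For large $m$ we get
\[
\eta(U\cdot h^mU'h^{-m})=\eta_1(U)\neq1,
\]
so this relation is not liftable. By Lemma~\ref{lift}, its fibration has no section. The curves of a chain relation normally generate $\pi$, so $\pi_1(X\setminus F)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nohomotopy} for $g=2$]
We use the relations $U$ of Proposition~\ref{even}. Their fibrations have no section, and their lengths are unbounded.

\smallskip
\emph{Fundamental group.} Let $N\subset\pi$ be the normal closure of the curves of $W$. These curves are $Q$--invariant, so $N$ is normal in the orbifold fundamental group $O$ of $\Sigma/Q$. The group $O$ is generated by five involutions with product $1$, one for each cone point.

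For generators adapted to the arcs defining $W_0$, the curves of $W_0$ are the commutators of the generator at $0$ with the other four. So the generator at $0$ is central in $O/N$. Likewise, so is the generator at $\infty$. The product of the remaining three generators is then central and has trivial square, which forces them to commute. Thus $O/N$ is an elementary abelian $2$--group. It follows that
\[
\pi/N=H_1(\Sigma;\Z/2)/S,
\]
where $S$ is the span of the curves of $W$.

Number the Weierstrass points so that $S$ is spanned by the classes of the pairs $12$, $34$, $56$. Choose $b$ to permute the six points cyclically. Then $bS$ is spanned by the classes of $23$, $45$, $61$, and $S+bS=H_1(\Sigma;\Z/2)$. Choose $m$ so that $h^m$ acts trivially on $H_1(\Sigma;\Z/2)$. The curves of $U$ now normally generate $\pi$, so $X\setminus F$ is simply-connected.

\smallskip
\emph{Homeomorphism type.} Let $j=1$. There are $12$ nonseparating and $4$ separating vanishing cycles. The Euler characteristic is $12$, and by \cite{Ma} the signature is $-(3\cdot12+4)/5=-8$. The intersection form is odd, since there are reducible fibers. By Freedman's theorem, $X$ is homeomorphic to $\CP\#9\,\CPb$.

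\smallskip
\emph{Indecomposability.} Keep $j=1$. Suppose that Hurwitz moves turn $U$ into $VV'$, where $V$ and $V'$ are nonempty relations. Say that a letter has type $1$ or $2$ according as its curve lies in $H\V_1$ or $H\V_2'$.

Let $\eta$ be as in Proposition~\ref{even}. The element $\eta(V)\in H_1$ maps to $\rho(1)=1$ in $H_1/K$, so $\eta(V)\in K$. The abelianization of $\Gamma$ is $\Z/10$. In it, nonseparating twists map to $1$, separating twists map to $2$, and $\iota$ maps to $0$. There are just six nonseparating and two separating letters of type $1$, so $V$ contains all or none of them. The same holds for type $2$.

We may therefore assume that $V$ consists of exactly the letters of type $1$. Then $\eta(V)=\eta(U)=\iota$. The natural homomorphism
\[
H=H_1*_KH_2'\longrightarrow(H_1\times H_2')/\langle(\iota,\iota)\rangle
\]
sends the product of $V$ to the class of $(\eta(V),1)=(\iota,1)$. This class is nontrivial, so $V$ is not a relation, a contradiction.
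\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $g=2$ is contained in Theorem~\ref{nohomotopy}.

For odd $g$, the fibration in Theorem~\ref{elliptic} has no section, and its total space is simply-connected and non-minimal. A fiber sum of two Lefschetz fibrations is always minimal \cite{Us,Ba}, so this fibration is indecomposable.

For even $g\geq4$, fibrations without sections exist by Theorem~\ref{divisible} or Theorem~\ref{nohomotopy}. Choose one with the fewest critical points. If it were a fiber sum, both summands would have sections. Since the fiber is connected, these sections could be made to match along the gluing region, and they would give a section of the sum. So the chosen fibration is indecomposable.
\end{proof}

Passing to a summand may enlarge the fundamental group, which leaves the following open.

\begin{question}
For even $g\geq4$, is there a fiber-sum indecomposable genus--$g$ Lefschetz fibration that has simply-connected total space and no section?
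\end{question}

\end{document}
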